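\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Equipartitions when the number of parts is not a prime power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the necklace splitting theorem extends from measures to two or more continuous non-additive functionals if and only if the number of parts is a prime power. We also show that Karasev's theorem on equipartitions by invariant fans fails for the group $A_5$, and that two functionals can still be equalized on $2p^k$ parts if more cuts or more dimensions are available. The main construction uses double branched coverings of the plane.
\end{abstract}

\maketitle

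\section{Introduction}

Many theorems on partitions into equal parts carry an arithmetic hypothesis: a certain number has to be a prime power. The theorem of Karasev~\cite{kar2010} is a typical example. Let $G=(Z_p)^k$, with $p$ odd, permute a base of $\mathbb R^d$ transitively and orthogonally, where $d=p^k$. Let the closed cones $\{\pm g(C)\}_{g\in G}$ partition $\mathbb R^d$, the cones $\{g(C)\}_{g\in G}$ having a unique common ray. Then some rigid motion of this fan cuts a given absolutely continuous probability measure into $2d$ equal parts. The proof rests on the Euler class of the representation $\mathbb R[G]/\mathbb R$, which vanishes when $G$ is not a $p$-group. One would like to know whether such theorems remain true in that case.

The simplest partitions for which this question arises are those of a segment. Call a real function of a measurable subset of a segment a \emph{functional} if it is continuous in the metric $|A\triangle B|$, where $|\cdot|$ is the Lebesgue measure. Cut the segment at finitely many points and distribute the resulting intervals among parts $A_1,\ldots,A_n$. This division is \emph{fair} for functionals $v_1,\ldots,v_m$ if
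$$
v_l(A_1)=\dots=v_l(A_n),\qquad l=1,\ldots,m.
$$
It is also known as a consensus $1/n$-division.

By the necklace splitting theorem of Alon~\cite{alon1987}, $m(n-1)$ cuts suffice for every $n$ if the $v_l$ are measures. For arbitrary functionals the same bound is known for $n=2$~\cite{simsu2003}, for prime $n$~\cite{fhsz2020}, and for prime powers, see~\cite[Theorem~3]{di2026}. Alon passes from primes to their products by dividing the parts again, and this step needs additivity. The remaining values of $n$ were left open, see the discussion in~\cite{fhsz2020,hmms2025}. Only the case $m=1$ has been settled, positively, by Avvakumov and Karasev~\cite{avkar2020}. Our main result settles all the other cases.

\begin{thm}
\label{necklace}
Suppose that $n\ge 2$ is not a prime power and $m\ge 2$. Then there are $m$ functionals on a segment for which every fair division into $n$ parts has at least
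$$
m(n-1)+\lfloor m/2\rfloor
$$
cuts. Consequently, $m(n-1)$ cuts suffice for all systems of $m$ functionals if and only if $m=1$ or $n$ is a prime power.
\end{thm}

For $m\ge3$ the bound $m(n-1)$ fails even for monotone submodular functionals, see the end of Section~\ref{reduction}.

The hypothesis on the group cannot be dropped from the theorem on fans either.

\begin{thm}
\label{fans}
Let the alternating group $G=A_5$ act on $\mathbb R^{60}=\mathbb R[G]$ by permuting the base. There are a closed cone $C$ and an absolutely continuous probability measure $\mu$ with the following properties. The cones $\{\pm g(C)\}_{g\in G}$ partition $\mathbb R^{60}$, the cones $\{g(C)\}_{g\in G}$ have a unique common ray, and for every rigid motion $\rho$ one of the $120$ cones $\rho(\pm g(C))$ has measure at least $1/96$.
\end{thm}

As is allowed in~\cite{kar2010}, this cone $C$ is not convex. We do not decide whether the cones over the facets of a cube give an equipartition in every dimension.

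The third result is positive. A convex body in $\mathbb R^d$ can be cut into $n$ convex parts of equal volume that equalize $d-1$ continuous functions if $n$ is a prime power~\cite{kha2014,bz2014}. Akopyan, Avvakumov, and Karasev~\cite{aak2018} handled one non-additive function for every $n$, and pointed out the difficulty of handling more than one. We can handle two when $n$ is twice a prime power.

\begin{thm}
\label{twice}
Let $n=2p^k$, where $p$ is an odd prime and $k\ge1$.

{\rm(a)} Any two functionals on a segment admit a fair division into $n$ parts with at most $4n-5$ cuts.

{\rm(b)} Let $d\ge 2n-3$, or let $k=1$ and $d\ge5$. Let $v_1,v_2$ be functions of a convex body in $\mathbb R^d$, continuous in the Hausdorff metric. Then every convex body in $\mathbb R^d$ has a partition into $n$ convex parts of equal volume, with equal values of $v_1$ and equal values of $v_2$.
\end{thm}

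For example, every convex body in $\mathbb R^5$ can be cut into six convex parts of equal volume, surface area, and mean width.

Theorem~\ref{necklace} does not follow from the vanishing of the topological obstruction. An equivariant test map may depend on the whole division, whereas a functional sees only one part. The same difficulty arose in the topological Tverberg problem, where the vanishing result of \"Ozaydin~\cite{oz1987} was turned into counterexamples by the Whitney trick of Mabillard and Wagner~\cite{mw2015}, see also~\cite{frick2015,amsw2021}. We follow their general plan: first make the algebraic number of solutions zero (Section~\ref{obstruction}), then cancel the solutions (Section~\ref{cancel}). The idea of changing a degree by binomial coefficients until it vanishes is taken from~\cite{bz2014,aks2023}. The new point is that both steps can be done with just two functions of a single part.

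\section{Reduction to a system of equations}
\label{reduction}

We write $[n]=\{1,\ldots,n\}$ and regard a pair of functionals as one functional with values in $\mathbb C$. Until the end of Section~\ref{cancel} the number $n$ is not a prime power, so $n\ge6$. Theorem~\ref{necklace} is deduced from the following lemma.

\begin{lem}
\label{main}
There are a continuous map $\psi:\mathbb C\to\mathbb C$, with $\psi(ry)=r\psi(y)$ for $r\ge0$, and bounded continuous maps $e_1,\ldots,e_n:\mathbb R\times\mathbb C\to\mathbb C$, such that the following holds whenever $y_1+\dots+y_n=0$.

{\rm(i)} If $\psi(y_1)=\dots=\psi(y_n)$, then $y_1=\dots=y_n=0$.

{\rm(ii)} Put $\alpha_j=\re(y_1+\dots+y_{j-1})$. Then the numbers $\psi(y_j)+e_j(\alpha_j,y_j)$, $j\in[n]$, are not all equal.
\end{lem}

The lemma is proved in the next two sections. We apply it first for $m=2$. For $A\subset[0,2]$ put
$$
y(A)=\Bigl(|A\cap[0,1]|-\frac1n\Bigr)+i\Bigl(|A\cap[1,2]|-\frac1n\Bigr).
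$$
If $|y(A)|<1/n$, then $A\cap[0,1]$ has positive measure, and we denote by $a(A)$ its centroid minus half of its measure. When $A\cap[0,1]$ is an interval, $a(A)$ is its left end. Put $a_j(A)=a(A)-(j-1)/n$.

Take a continuous function $\chi:\mathbb R\times\mathbb C\to[0,1]$ with $\chi(\alpha,y)=1$ for $\max\{|\alpha|,|y|\}\le\frac1{4n}$ and $\chi(\alpha,y)=0$ for $\max\{|\alpha|,|y|\}\ge\frac1{3n}$. For a small $\delta>0$ define
$$
v(A)=\psi(y(A))+\delta\sum_{j=1}^n\chi\bigl(a_j(A),y(A)\bigr)\,e_j\Bigl(\frac{a_j(A)}\delta,\frac{y(A)}\delta\Bigr),
$$
where the sum is zero by definition if $|y(A)|\ge1/n$. This functional is continuous, and at most one term of the sum is nonzero.

Let $A_1,\ldots,A_n$ be a fair division for $v$, and put $y_j=y(A_j)$. Then $\sum y_j=0$, and the values $\psi(y_j)$ differ from each other by $O(\delta)$. By (i), homogeneity, and compactness of the unit sphere, there is a constant $c$, depending only on $\psi$ and $n$, such that
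$$
\max_j|y_j|\le c\max_{j,k}|\psi(y_j)-\psi(y_k)|.
$$
So we can fix $\delta$ in such a way that $|y_j|\le\frac1{4n^2}$ for every fair division. Then each part has positive measure in both halves of the segment. Hence each of the intervals $(0,1)$ and $(1,2)$ contains at least $n-1$ cuts.

Suppose that $(0,1)$ contains exactly $n-1$ cuts. Then the sets $A_j\cap[0,1]$ are intervals, and we number the parts so that these intervals go from left to right. We have $a_j(A_j)=\alpha_j$ and $|\alpha_j|\le\frac1{4n}$, therefore
$$
v(A_j)/\delta=\psi(y_j/\delta)+e_j(\alpha_j/\delta,y_j/\delta).
$$
By (ii) these numbers are not all equal, a contradiction. Thus a fair division has at least $2n-1$ cuts in $(0,2)$.

For an arbitrary $m$ take the segment $[0,m]$ and place copies of $v$ on $[0,2]$, $[2,4]$, and so on. If $m$ is odd, add the functional $|A\cap[m-1,m]|$, which requires $n-1$ cuts in $(m-1,m)$. Summing the numbers of cuts we obtain Theorem~\ref{necklace}.

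Let us also justify the remark that follows the theorem. For $m\ge3$ consider on $[0,m]$ the functionals $\re v$, $\im v$, $|A|$, and $|A\cap[l,l+1]|$ for $3\le l<m$. In a fair division the part $A_j$ has measure $1/n-\re y_j-\im y_j>0$ in $[2,3]$, so there are more than $m(n-1)$ cuts. The divisions with at most $m(n-1)$ cuts form a compact space, so this property survives a uniformly small change of $v$. Hence we may replace $v$ by a polynomial in the three integrals $|A\cap[0,1]|$, $|A\cap[1,2]|$, and $\int_{A\cap[0,1]}x\,dx$ on which it depends. Now add a large multiple of $4m|A|-|A|^2$ to $\re v$ and $\im v$. The first and second differences of this term dominate those of the polynomial, so the functionals become monotone and submodular. The fair divisions remain the same, since $|A|$ is among the functionals.

\section{Making the obstruction vanish}
\label{obstruction}

A \emph{loop} will be a continuous $2\pi$-periodic map $\mathbb R\to\mathbb C$. If a loop $z$ avoids the origin, $\wind z$ denotes its winding number around the origin.

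\begin{lem}
\label{curve}
There are an integer $N\ge3$ and a loop $\beta$ in $\mathbb C\setminus\{0\}$ with the following properties. It is affine between consecutive multiples of $\pi/N$, and its argument increases strictly, by $2\pi$ over a period. The loops
$$
\beta_{k,l}(\theta)=k\beta(\theta)+l\beta(\theta+\pi)
$$
avoid the origin for all integers $k,l\ge0$ with $k+l\in\{n-1,n\}$, and
\begin{equation}
\label{zero}
\sum_{k=0}^n\binom nk\wind\beta_{k,n-k}=0.
\end{equation}
\end{lem}

\begin{proof}
Let $\Lambda\subset\mathbb R$ be the finite symmetric set of the numbers $\frac12\log(l/k)$ with $k,l\ge1$ and $k+l\in\{n-1,n\}$. For $0<k<n$ put $r_k=\frac12\log\frac{n-k}k$, so that $r_{n-k}=-r_k$.

Consider piecewise linear loops $u$ in $\mathbb C\setminus\Lambda$ with $u(\theta+\pi)=-u(\theta)$. Such a loop is given by an arbitrary piecewise linear path $u|_{[0,\pi]}$ in $\mathbb C\setminus\Lambda$ with opposite ends. Put
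$$
w_0=w_n=1,\qquad w_k=1+\wind(u-r_k)\quad(0<k<n),\qquad D=\frac12\sum_{k=0}^n\binom nk w_k.
$$
By symmetry $w_k=w_{n-k}$. Since $\binom n{n/2}$ is even for even $n$, the number $D$ is an integer.

Fix $k$ with $1\le k\le n/2$. Insert into the path $u|_{[0,\pi]}$ a closed detour that winds $\pm1$ times around $r_k$ and zero times around the other points of $\Lambda$. The second half of the loop acquires a detour that winds around $-r_k$ with the same sign. If $k<n/2$, then both $w_k$ and $w_{n-k}$ change by $\pm1$. If $k=n/2$, then $w_k$ changes by $\pm2$. In either case $D$ changes by $\pm\binom nk$.

These binomial coefficients have greatest common divisor $1$. Indeed, let $p$ be a prime, and let $p^a$, $a\ge0$, be its largest power dividing $n$. Then $p^a\le n/2$ because $n$ is not a prime power, and $\binom n{p^a}$ is not divisible by $p$ by the Lucas theorem. So after finitely many detours we have $D=0$.

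Now multiply $\im u$ by a small positive number, so that $|\im u|<1$ and $|\im u'|<1$. This does not change the winding numbers around points of $\Lambda$. The loop $\gamma(\theta)=e^{i\theta+u(\theta)}$ has strictly increasing argument $\theta+\im u(\theta)$, and
$$
k\gamma(\theta)+l\gamma(\theta+\pi)=e^{i\theta}\bigl(ke^{u(\theta)}-le^{-u(\theta)}\bigr).
$$
In the strip $|\im u|<1$ the holomorphic function $ke^u-le^{-u}$ has the single simple zero $\frac12\log(l/k)$ if $k,l\ge1$, and no zeros if exactly one of $k,l$ is zero. Hence the loops on the left avoid the origin for $k+l\in\{n-1,n\}$, and for $l=n-k$ their winding number is $w_k$.

It remains to take for $\beta$ the piecewise linear interpolation of $\gamma$ at the multiples of $\pi/N$, with $N$ large.
\end{proof}

Define $\psi$ by $\psi(\beta(\pi s/N))=e^{2\pi is/N}$ for integer $s$, and extend it linearly to each of the $2N$ sectors between consecutive vertices of $\beta$. This map is Lipschitz and positively homogeneous, and it is a double covering of the plane branched at the origin. The loop $\tau=\psi\circ\beta$ has period $\pi$ and runs counterclockwise along the boundary of a regular $N$-gon $Q$. For $r\ge0$ we have
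$$
\psi^{-1}(r\tau(\theta))=\{r\beta(\theta),\,r\beta(\theta+\pi)\}.
$$
If $\psi(y_j)=r\tau(\theta)$ for all $j\in[n]$, then $\sum y_j=r\beta_{k,n-k}(\theta)$ for some $k$, and this vanishes only for $r=0$. This proves part (i) of Lemma~\ref{main}.

We need one more formula. If a loop $z$ satisfies $z(\theta)\notin\{\beta(\theta),\beta(\theta+\pi)\}$ for all $\theta$, then
\begin{equation}
\label{factor}
\wind\bigl(\psi(z(\theta))-\tau(\theta)\bigr)=\wind\bigl(z(\theta)-\beta(\theta)\bigr)+\wind\bigl(z(\theta)-\beta(\theta+\pi)\bigr).
\end{equation}
Indeed, the homeomorphisms $h_1(re^{i\theta})=r\beta(\theta)$ and $h_2(r^2e^{2i\theta})=r\tau(\theta)$ satisfy $\psi(h_1(\zeta))=h_2(\zeta^2)$. They preserve the orientation, so they are isotopic to the identity. Therefore applying either of them to two pointwise distinct loops does not change the winding number of the difference of these loops. So~\eqref{factor} follows from $\zeta^2-e^{2i\theta}=(\zeta-e^{i\theta})(\zeta+e^{i\theta})$.

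\section{Cancelling the solutions}
\label{cancel}

Here we prove part (ii) of Lemma~\ref{main}. Put $J=[n]\setminus\{2\}$. We choose the maps $e_j$, $j\in J$, so that their equations define a connected surface. Then we choose $e_2$ so that the remaining equation has no solution on this surface.

\medskip
\noindent\emph{The surface.}
Take distinct points $t_j\in\mathbb C$, $j\in J$. Let $T$ be a locally finite rectilinear triangulation of the plane in which all the rays $t_j+\mathbb R_{\ge0}e^{2\pi is/N}$ are subcomplexes. Its preimage under $\psi+t_j$ is a rectilinear triangulation of the plane.

Enumerate the vertices of all these preimages, and move them one after another, each one once. Every move is shorter than $1$, and so short that no triangle degenerates during it. We can do this so that the real coordinates of all the moved vertices, for all $j$ together, are algebraically independent over $\mathbb Q$. Denote the resulting triangulations by $T_j$, and the induced piecewise affine self-maps of the plane by $\sigma_j$. Each $\sigma_j$ is injective, because any two points are affected by finitely many moves. It displaces points by less than $1$, so it is a homeomorphism.

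Put $f_j=(\psi+t_j)\circ\sigma_j^{-1}$. This is a simplicial map $T_j\to T$ and a double covering branched over $t_j$. The map $e_j(\alpha,y)=f_j(y)-\psi(y)$ is bounded, since $\psi$ is Lipschitz.

Let $M\subset\mathbb C^J$ be the set of points $(y_j)_{j\in J}$ for which all $f_j(y_j)$ are equal, and let $t:M\to\mathbb C$ be the common value. Over a small disk around $t_j$ all the coverings except $f_j$ are trivial. So $M$ is a surface, and $t$ is a branched covering with $2^{n-1}$ sheets, which we use to orient $M$. The lifts of the triangles of $T$ form a rectilinear triangulation of $M$. The monodromy around $t_j$ exchanges the two values of $y_j$ and fixes the other coordinates. Thus the monodromy group is transitive, and $M$ is \emph{connected}.

Define the following maps on $M$:
$$
y_2=-\sum_{j\in J}y_j,\qquad \Pi=(\re y_1,y_2),\qquad g=\psi(y_2)-t.
$$
We have to find a bounded continuous $e_2$ such that $g+e_2\circ\Pi$ has no zeros on $M$.

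\medskip
\noindent\emph{The degree.}
For large $R$ let $M_R=t^{-1}(RQ)$. The loop $\tau-t_j/R$ has a lift $\beta_{j}^R$ under $\psi$ which tends uniformly to $\beta$ as $R\to\infty$. The components of $\partial M_R$, with their boundary orientations, are the curves
$$
y_j(\theta)=\sigma_j\bigl(R\beta_{j}^R(\theta+\pi\varepsilon_j)\bigr)=R\bigl(\beta(\theta+\pi\varepsilon_j)+o(1)\bigr),\qquad 0\le\theta\le2\pi,
$$
where $\varepsilon\in\{0,1\}^J$. Every component occurs twice, since complementary vectors $\varepsilon$ give the same curve. On such a curve $y_2/R$ and $g/R$ tend uniformly to
$$
z_\varepsilon(\theta)=-\sum_{j\in J}\beta(\theta+\pi\varepsilon_j)\qquad\text{and}\qquad\psi(z_\varepsilon(\theta))-\tau(\theta),
$$
respectively. By Lemma~\ref{curve} neither limit vanishes. Hence the maps $\Pi$ and $g$ are proper. The degree of $g$ is its total winding number on $\partial M_R$, so~\eqref{factor} and~\eqref{zero} give
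$$
\deg g=\frac12\sum_{\varepsilon\in\{0,1\}^n}\wind\sum_{j=1}^n\beta(\theta+\pi\varepsilon_j)=\frac12\sum_{k=0}^n\binom nk\wind\beta_{k,n-k}=0.
$$

\medskip
\noindent\emph{General position.}
The map $\Pi:M\to\mathbb R\times\mathbb C$ need not be injective, but it has two weaker properties.

(A) \emph{$\Pi$ is injective on every triangle, and the images of two distinct triangles are not coplanar.}

It suffices to show that for a triangle $x_1x_2x_3$ and any other vertex $x_4$ of $M$ the four points $\Pi(x_s)$ are affinely independent. The corresponding determinant is a polynomial with rational coefficients in the coordinates of the vertices of the $T_j$. Treating these coordinates as variables, we only have to check that the polynomial is nonzero.

The three coordinates of $\Pi(x_s)$ are independent linear forms, and vertices with different values of $t$ involve disjoint sets of variables. This settles the case when all $t(x_s)$ are different. If, say, $t(x_4)=t(x_1)$, we can give values to the variables over $t(x_1)$ so that $y_2(x_4)\ne y_2(x_1)$. After that $\Pi(x_2)$ and $\Pi(x_3)$ can still be chosen arbitrarily.

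(B) \emph{There are only countably many pairs $x\ne x'$ with $\Pi(x)=\Pi(x')$ and $t(x)=t(x')$.}

Such points lie in triangles $x_1x_2x_3$ and $x'_1x'_2x'_3$ with $t(x_s)=t(x'_s)$, and have the same barycentric coordinates $\lambda_s$. Put $z_s=y_2(x_s)-y_2(x'_s)$, so that $\sum\lambda_sz_s=0$. By algebraic independence, $z_s=0$ only if $x_s=x'_s$, and any two nonzero $z_s$ are linearly independent over $\mathbb R$. Since $x\ne x'$, some term $\lambda_sz_s$ is nonzero, and then all three are. Hence the $\lambda_s$ are uniquely determined by the pair of triangles.

\medskip
\noindent\emph{The cancellation.}
Since $\Pi$ is proper, $B=\Pi(M)$ is a closed locally finite polyhedron. Triangulate $B$ so that the images of all simplices of $M$ are subcomplexes, and pull this triangulation back to $M$. From now on we use this subdivision of $M$. By (A), every open triangle of $B$ has exactly one open triangle as its preimage.

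For a map $\varphi$ from a subset of $B$ to $\mathbb C$ put $g_\varphi=\varphi\circ\Pi-t$. Start with $\varphi(\alpha,y)=\psi(y)+c$ on the $1$-skeleton of $B$. For almost every constant $c$ the map $g_\varphi=g+c$ has no zeros on the edges of $M$, because $g$ is piecewise linear. For a triangle $\Delta$ of $M$ let $w(\Delta)$ be the winding number of $g_\varphi$ on $\partial\Delta$. Only finitely many triangles contain zeros of $g+c$, and
$$
\sum_\Delta w(\Delta)=\deg(g+c)=0.
$$

Let $\ell$ be an edge of $M$. By (B) it has an interior point $x$ such that $t(x')\ne t(x)$ for all other points $x'$ of the finite set $\Pi^{-1}(\Pi(x))$. Take a loop based at $\varphi(\Pi(x))$ that avoids $t(x)$ and all the $t(x')$, winds $\pm1$ times around $t(x)$, and winds zero times around each $t(x')$. Insert this loop into the path $\varphi|_{\Pi(\ell)}$, on a short segment around $\Pi(x)$.

If the segment is short enough, then $t$ is almost constant on each of its preimages, and $g_\varphi$ acquires no zeros. The increment of the argument of $g_\varphi$ changes by $\pm2\pi$ along $\ell$, and does not change along any other edge. Thus we have moved one unit of $w$, in a direction of our choice, between the two triangles adjacent to $\ell$. The surface $M$ is connected, so finitely many such moves make all $w(\Delta)$ equal to zero.

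Call a triangle of $M$ \emph{exceptional} if it contains a zero of $g+c$, or if $\varphi$ has been changed on the image of its boundary. There are finitely many of them. On each exceptional triangle $\Delta$ extend $g_\varphi|_{\partial\Delta}$ to a map $\tilde g:\Delta\to\mathbb C\setminus\{0\}$, and put $\varphi=(\tilde g+t)\circ(\Pi|_\Delta)^{-1}$ on $\Pi(\Delta)$. On the other triangles of $B$ put $\varphi=\psi(y)+c$.

We obtain a continuous map $\varphi:B\to\mathbb C$ for which $g_\varphi$ has no zeros, and $\varphi(\alpha,y)-\psi(y)$ is bounded. By the Tietze theorem this difference extends to a bounded continuous map $e_2$ on $\mathbb R\times\mathbb C$, and $g+e_2\circ\Pi=g_\varphi$. Lemma~\ref{main} and Theorem~\ref{necklace} are proved.

\section{The theorem on $A_5$-invariant fans}

To prove Theorem~\ref{fans} we construct a fan in which few cones meet at any point off one line. Write $\mathbb R[G]=L\oplus W$, where the line $L$ is spanned by $\mathbf 1=\sum_g g$ and $W=L^\perp$. The unit sphere $S(W)$ has no $G$-fixed points.

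We use the complex $X$ of Floyd and Richardson~\cite{fr1959}, the $2$-skeleton of the Poincar\'e homology sphere. It is the complete graph on five vertices with six pentagons attached along the $5$-cycles of one conjugacy class of $A_5$, inverse cycles giving the same pentagon. It is acyclic over $\mathbb Z$. Its barycentric subdivision has $60$ triangles, which $G$ permutes simply transitively. A vertex of the graph lies in $12$ of them, the midpoint of an edge in $6$, and the center of a pentagon in $10$.

If $H\subset G$ has prime order $p$, then $X^H$ is a graph. It is acyclic modulo $p$ by Smith theory, so it is a tree. Every proper subgroup of $G$ is solvable, and a finite group acting on a tree fixes a nonempty subtree. Going along a composition series, we see that $X^H$ is a tree for every proper subgroup $H\ne1$.

Attach finitely many free orbits of $2$-cells to $X$ to make it simply connected. Since $X$ is acyclic, the second homology of the resulting complex is a free $\mathbb Z[G]$-module, and it equals $\pi_2$. Attach free orbits of $3$-cells along a base of this module. We get a finite $3$-dimensional $G$-complex $E$ such that $G$ acts freely on $E\setminus X$, and $E^H$ is contractible for every $H\ne G$. Induction over the orbits of cells now gives an equivariant map $\kappa:S(W)\to E$.

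Let $U_0\subset E$ be an open neighborhood of one closed triangle of $X$, so small that no $13$ of its translates have a common point. The compact set $E\setminus GU_0$ lies in $E\setminus X$, and $\dim E\le3$. So its image in $(E\setminus X)/G$ has a finite open cover of multiplicity at most $4$ by sets over which the quotient map is a trivial covering. Choose one sheet over each of these sets, and let $U$ be the union of the chosen sheets and $U_0$. The sets $gU$, $g\in G$, cover $E$ with multiplicity at most $16$.

Subdivide the chambers cut out of $W$ by the hyperplanes $x_g=x_h$ into simplicial cones, in a $G$-invariant way. The group $G$ permutes these cones freely. If the subdivision is fine enough, every orbit contains a cone whose intersection with $S(W)$ lies in $\kappa^{-1}(U)$. Choose one such cone in each orbit, and let $D$ be their union. The cones $gD$ partition $W$, and each nonzero point lies in at most $16$ of them. By compactness there is $\eta>0$ such that every ball in $W$ with center $w\ne0$ and radius $\eta|w|$ meets at most $16$ of them.

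Put $C=D+\mathbb R_{\ge0}\mathbf 1$. The cones $gC$ partition one of the half-spaces bounded by $W$, and the cones $-gC$ partition the other one. Also $\bigcap_g gC=\mathbb R_{\ge0}\mathbf 1$.

Take three points such that every line is at distance at least $1$ from one of them. Let $\mu$ be the average of the uniform probability measures on the three balls of radius $\eta$ around them. For any rigid motion $\rho$ one of the balls has its center at distance at least $1$ from $\rho(L)$. Projecting along this line, we see that the ball meets at most $16$ cones $\rho(gC)$ and at most $16$ cones $\rho(-gC)$. It carries mass at least $1/3$, so one of these cones has measure at least $1/96$. Theorem~\ref{fans} is proved.

\section{The theorem on $2p^k$ parts}

As in~\cite{aak2018}, we first cut into two parts, and then cut each of them into $q=p^k$ parts. The additional observation is that the set of values on which $q$ parts can agree has a distinguished connected component. Cohomology of groups and orbit spaces is taken with coefficients $Z_p$.

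\begin{lem}
\label{connected}
Let $G$ be the transitive subgroup $(Z_p)^k\subset\mathfrak S_q$, or let $q=p$ and $G=\mathfrak S_p$. Let $E$ be a finite free $G$-complex such that $H^j(BG)\to H^j(E/G)$ is bijective for $j=2q-2$ and injective for $j=4q-4$. Let $F:S^3\times E\to\mathbb C^q$ be continuous and equivariant in the second variable. Then there are $\xi\in S^3$ and $z,z'\in E$ such that all $2q$ coordinates of $F(\xi,z)$ and $F(-\xi,z')$ are equal.
\end{lem}

\begin{proof}
Let $V$ be the quotient of $\mathbb C^q$ by the diagonal. Modulo nilpotents $H^*(BG)$ is a polynomial ring. The Euler class $e(V)\in H^{2q-2}(BG)$ is not nilpotent, since over $(Z_p)^k$ it is a product of nonzero linear forms in the polynomial generators.

The map $F(\xi,\cdot)$ gives a section of the bundle over $E/G$ with fiber $V$. At a zero of this section all the coordinates of $F$ have a common value. Let $Z_\xi\subset\mathbb C$ be the compact set of these values. If $P$ is an open and closed subset of $Z_\xi$, then the zeros with values in $P$ are isolated from the other zeros. So they have a localized Euler class
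$$
e_P\in H^{2q-2}(E/G)=H^{2q-2}(BG).
$$
This class is additive in $P$, and equals $e(V)$ for $P=Z_\xi$. For disjoint $P$ and $P'$ the classes have disjoint supports. Hence $e_Pe_{P'}=0$ in $H^*(E/G)$, and by injectivity also in $H^*(BG)$.

Call $P$ \emph{essential} if $e_P$ is not nilpotent in $H^*(BG)$. By the above, in every finite partition of $Z_\xi$ into open and closed sets exactly one set is essential. Therefore the intersection of all essential sets is a nonempty connected component $Y_\xi$ of $Z_\xi$.

The set $Y_\xi$ is upper semicontinuous in $\xi$. Indeed, any open set $O\supset Y_\xi$ contains an essential set $P$. Choose disjoint open sets $O_1,O_2$ with $P\subset O_1\subset O$ and $Z_\xi\setminus P\subset O_2$. For all $\xi'$ in a small ball around $\xi$ we have $Z_{\xi'}\subset O_1\cup O_2$. By homotopy invariance $Z_{\xi'}\cap O_1$ is essential, and so $Y_{\xi'}\subset O$.

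Suppose that $Y_\xi\cap Y_{-\xi}=\emptyset$ for all $\xi$. Let $\hat Y_\xi$ be the union of $Y_\xi$ and the bounded components of its complement. This is a continuum that does not separate the plane, so it is acyclic in \v Cech cohomology. It is upper semicontinuous too, since a path to infinity that avoids $Y_\xi$ also avoids the nearby sets $Y_{\xi'}$.

The set $\Omega=\{\xi:Y_{-\xi}\cap\hat Y_\xi\ne\emptyset\}$ is closed. For $\xi\in\Omega$ the connected set $Y_{-\xi}$ lies in a bounded component of $\mathbb C\setminus Y_\xi$. Then the maximum of the modulus is smaller on $Y_{-\xi}$ than on $Y_\xi$, which shows that $\Omega\cap(-\Omega)=\emptyset$. Take an odd continuous function $\lambda$ on $S^3$ equal to $1$ on $\Omega$.

Now we argue as in the Borsuk--Ulam theorem for acyclic multivalued maps~\cite{jaw1956}. By the Vietoris--Begle theorem the compact space
$$
\{(\xi,a,b):\xi\in S^3,\ a\in\hat Y_\xi,\ b\in\hat Y_{-\xi}\}
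$$
has the \v Cech cohomology of $S^3$ modulo $2$. It has the free involution $(\xi,a,b)\mapsto(-\xi,b,a)$, so the odd map $(a-b,\lambda(\xi))$ to $\mathbb R^3$ has a zero. Thus $\hat Y_\xi\cap\hat Y_{-\xi}\ne\emptyset$ for some $\xi\notin\Omega\cup(-\Omega)$. But a boundary point of this intersection belongs to $Y_\xi$ or to $Y_{-\xi}$, which means that $\xi\in\Omega\cup(-\Omega)$. This contradiction proves the lemma.
\end{proof}

To prove Theorem~\ref{twice}(a), take $G=(Z_p)^k$, and let $E$ be the join of $4q-3$ copies of $G$. It is $(4q-5)$-connected, so it satisfies the assumptions of the lemma. As usual, a point $\xi\in S^3$ describes a division of the segment by three cuts into parts $K_\xi$ and $K_{-\xi}$. A point $z\in E$ describes a division of $K_\xi$ by $4q-4$ more cuts: the join coordinates give the fractions of $|K_\xi|$ in the consecutive pieces, and the elements of $G$ give their owners. Let $F(\xi,z)$ list the values of $v_1+iv_2$ on the $q$ parts. The lemma gives a fair division with at most $3+2(4q-4)=4n-5$ cuts.

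To prove Theorem~\ref{twice}(b), let $\xi\in S^3\subset S^{d-1}$. Bisect the volume of the body by a hyperplane orthogonal to $\xi$, and let $K_\xi$ be the half to which $\xi$ points. Every ordered configuration of $q$ distinct points in $\mathbb R^d$ defines a generalized Voronoi partition of $K_\xi$ into $q$ convex parts of equal volume~\cite{kha2014}. This partition depends continuously on the configuration and the body~\cite{bs2023}. So it suffices to map a suitable complex $E$ equivariantly to the configuration space.

The configuration space is $(d-2)$-connected. Hence for $d\ge4q-3=2n-3$ we can use the same join as above, whose dimension is $4q-4$. If $q=p$ and $d\ge5$, take $G=\mathfrak S_p$, and let $E$ be a finite equivariant deformation retract of the configuration space of $\mathbb R^5\subset\mathbb R^d$, see~\cite{bz2014}. By the computation of Cohen~\cite[\S5]{coh1976} for odd-dimensional Euclidean spaces, the map $H^j(B\mathfrak S_p)\to H^j(E/\mathfrak S_p)$ is bijective for $j\le4(p-1)$. So Lemma~\ref{connected} applies in both cases, and Theorem~\ref{twice} follows.

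\end{document}
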